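\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Elliptic traveling waves of all orders for the Sawada--Kotera and Kaup--Kupershmidt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sawada--Kotera and Kaup--Kupershmidt equations for waves in a liquid with gas bubbles are considered. Their elliptic traveling waves were previously classified up to order six. Here all of them are found, and their families are counted. For every period lattice the first equation has elliptic solutions of all even orders, and the second has elliptic solutions of all even orders except $8$ and $12$. Real smooth elliptic waves with any number $n\ge3$ of crests per least period are constructed for both equations.
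\end{abstract}

\section{Introduction}

Exact periodic solutions show which wave patterns a nonlinear model can support. One such model is the family of fifth--order equations derived in \cite{KS1} for waves in a liquid with gas bubbles. Kudryashov and Sinelshchikov \cite{KS2} showed that, up to scalings and shifts, this family contains the Sawada--Kotera equation \cite{SK}
\begin{equation}
v_t+5v^2v_x+5vv_{xxx}+5v_xv_{xx}+v_{xxxxx}=0
\label{SKpde}
\end{equation}
and the Kaup--Kupershmidt equation \cite{Kaup}
\begin{equation}
v_t+20v^2v_x+10vv_{xxx}+25v_xv_{xx}+v_{xxxxx}=0 .
\label{KKpde}
\end{equation}
They constructed elliptic traveling waves of orders two, four and six, and discussed waves with two and three crests.

The traveling wave reductions of \eqref{SKpde}, \eqref{KKpde} are integrable cases of the H\'enon--Heiles system \cite{Fordy}. Their general solutions are expressed via functions of genus two \cite{Cosgrove,VMC,EFH}, but these formulas do not tell which solutions are elliptic. Examples are given in \cite{Chazy,Brezhnev}, and Demina and Kudryashov \cite{DK} classified the elliptic solutions of order at most six. Their method treats one order at a time. It gives no bound on the order, because the Laurent series contain free coefficients (see \cite{Demina} for equations of this type). Elliptic solutions with many poles have been studied in detail for the Korteweg--de Vries hierarchy \cite{BBEIM,Treibich,CWW}. We know of no classification beyond order six for \eqref{SKpde}, \eqref{KKpde}.

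In this work we remove the restriction on the order. We assign to each elliptic traveling wave a degree $N$, which is a weighted number of its poles. For equation \eqref{SKpde} the degree $3$ does not occur, and all solutions of degree $N\ge4$ are given by one explicit series. For a generic period lattice they form exactly
\begin{equation}
\nu(N)=\frac{(N-3)N^2}{12}\prod_{p\mid N}\Bigl(1-\frac1{p^2}\Bigr)
\label{nu}
\end{equation}
two--parameter families, the product being over primes. We then obtain all elliptic traveling waves of \eqref{KKpde}, determine the possible orders for both equations, and construct real waves with arbitrarily many crests.

Several of our tools are known. We substitute theta functions into a bilinear equation as in \cite{Nakamura,Dubrovin}. We use the reduction theory of theta functions \cite{BBEIM}, and the description of genus two covers of an elliptic curve by the modular curve $X(N)$ \cite{Kani}. The determinant that selects the elliptic solutions is a Wronskian of theta constants. The same Wronskian, with its weight $(2,14)$, was found by M\"oller \cite{Moller} as the equation of Prym--Teichm\"uller curves on Hilbert modular surfaces.

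Section \ref{S:main} contains the ordinary differential equations and their basic properties. Sections \ref{S:SK} and \ref{S:KK} give the classification for \eqref{SKpde} and \eqref{KKpde}. Real waves are constructed in Section \ref{S:real}, and Section \ref{S:conc} summarizes the results.

\section{Main equations\label{S:main}}

Let $z=x-C_0t$. We substitute $v=-6y(z)$ into \eqref{SKpde} and $v=-\frac32Y(z)$ into \eqref{KKpde}. One integration gives
\begin{align}
y''''&=30yy''-60y^3+C_0y+C_1,\label{SK}\\
Y''''&=15YY''+\tfrac{45}{4}Y'^2-15Y^3+C_0Y+\tilde C_1.\label{KK}
\end{align}
A nonconstant solution determines the constants. We therefore prescribe the periods and leave the constants free. Both equations keep their form under $y(z)\mapsto\omega^2y(\omega z)$.

All poles of meromorphic solutions are double. Write the Laurent series as $\sum_{j\ge0}y_j(z-z_0)^{j-2}$. The leading coefficients and the Fuchs indices are the following (cf.\ \cite{DK}):
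\begin{equation}
\begin{array}{llll}
y_0=1:&j=-1,2,3,10;\qquad&y_0=2:&j=-2,-1,5,12;\\
Y_0=1:&j=-1,3,5,7;&Y_0=8:&j=-7,-1,10,12.
\end{array}
\label{Fuchs}
\end{equation}
A coefficient whose number is not a Fuchs index is determined by the previous ones, and for $j=1,2,3$ it is zero. So every elliptic solution has the form
\begin{equation}
\sum_{j=1}^N\wp(z-a_j;\Lambda)+\mathrm{const},
\label{form}
\end{equation}
where a point $a_j$ may be repeated twice for \eqref{SK} and eight times for \eqref{KK}.

We always take for $\Lambda$ the lattice of \emph{all} periods of the function. We call $N$ the \emph{degree} of \eqref{form} and $\sum a_j$ its \emph{divisor}. The \emph{order} is twice the number of distinct poles on $E=\CC/\Lambda$. For example, the solutions of \eqref{SK} in \cite{KS2} that have equal poles spaced by one half or one third of a period have order two in this sense.

Put $g=C_0/12$. Equation \eqref{SK} is equivalent to the system
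\begin{equation}
\begin{gathered}
y''=3y^2+3\rho-g,\qquad \rho''=12y\rho+V,\\
V=4y^3+12y\rho-4gy-2y'^2+C_1/3,
\end{gathered}
\label{sys}
\end{equation}
in which the first equation defines $\rho$. Let $S=\rho+3y^2-g$ and $Z=y'\rho'-2\rho S$. Differentiation gives $V'=12y\rho'$, $S'=\rho'+6yy'$ and $Z'=y'V-\rho'S$. It follows that
\begin{equation}
H=\rho'^2-2\rho V,\qquad K=4\rho S^2-4y'\rho'S+2Vy'^2+4Hy
\label{HK}
\end{equation}
are first integrals (cf.\ \cite{VMC}), and that
\begin{equation}
2\rho Z'-\rho'Z=-Hy'.
\label{Zid}
\end{equation}
If $\rho\not\equiv0$ and $\kappa^2=H$, then
\begin{equation}
u_\pm=\frac{\rho'\pm\kappa}{2\rho}\qquad\text{satisfy}\qquad u'+u^2=6y .
\label{upm}
\end{equation}

If $H=0$, then $\psi=\sqrt\rho$ satisfies $\psi''=6y\psi$. Hence $P,Q=(y\pm\psi)/2$ both satisfy $P''=6P^2-g/2$. They are Weierstrass functions, possibly degenerate or constant, with invariants $(g,g_3)$ and $(g,\tilde g_3)$. This is the solution of Chazy \cite{Chazy}. Conversely, any such pair gives a solution with
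\begin{equation}
\begin{gathered}
y=P+Q,\qquad \rho=(P-Q)^2,\qquad H=0,\\
C_1=-12(g_3+\tilde g_3),\qquad Z=2(\tilde g_3-g_3)(P-Q).
\end{gathered}
\label{Chazy}
\end{equation}

We also need the bilinear form of \eqref{SK}. For an entire function $T\not\equiv0$ define $f_j(z)$ by
\[
\frac{T(z+\xi)T(z-\xi)}{T(z)^2}=\sum_{j\ge0}f_j(z)\frac{\xi^{2j}}{(2j)!}.
\]

\begin{lemma}\label{L:bil}
Let $y=h-(\ln T)''$, where $h$ is a constant.

(a) The function $y$ satisfies \eqref{SK} if and only if
\begin{equation}
f_3+c_2f_2+c_1f_1+c_0=0,
\label{bil}
\end{equation}
where
\begin{equation}
c_2=-30h,\quad c_1=180h^2-C_0,\quad c_0=2C_1+2hC_0-120h^3 .
\label{cs}
\end{equation}

(b) If $y$ is elliptic of degree at least $2$, then $1,f_1,f_2$ are linearly independent. Hence a divisor of degree at least $2$ belongs to at most one solution.

(c) If $y$ satisfies \eqref{SK}, then $f_4+360Z$ lies in the span of $1,f_1,f_2$. This is also the span of $1,y,\rho-y^2$.
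\end{lemma}

\begin{proof}
For $h=0$ we have
\begin{gather*}
f_1=-2y,\qquad f_2=-2y''+12y^2=2g-6(\rho-y^2),\\
f_3=-2(y''''-30yy''+60y^3),\\
f_4=-2y^{(6)}+112yy''''+140y''^2-1680y^2y''+1680y^4 .
\end{gather*}
On solutions of \eqref{SK} the last expression becomes
\[
f_4=-360Z+240g(\rho-y^2)+80g^2+C_0f_2+52C_1y .
\]
The general case reduces to $h=0$ by the substitution $T\mapsto e^{-hz^2/2}T$, which multiplies the generating function by $e^{-h\xi^2}$. This gives (a) and (c). A linear relation between $1,f_1,f_2$ means that $y$ is constant or that $y''-6y^2$ is a linear function of $y$. In the latter case an elliptic $y$ has degree one. This gives (b).
\end{proof}

\section{Traveling waves of the Sawada--Kotera equation\label{S:SK}}

After a scaling we can assume that $\Lambda=\ZZ+\tau\ZZ$ with $\operatorname{Im}\tau>0$. For $N\ge3$, $|q|<1$ and a complex parameter $t\ne0$ put
\begin{equation}
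\begin{gathered}
T(z)=\sum_{n\in\ZZ}q^{n(n-1)/2}\,t^n\,e_n(z),\\
e_n(z)=\sum_{m\in\ZZ}\exp\Bigl[\frac{\pi i\tau m^2}{N}+2\pi im\Bigl(z+\frac nN\Bigr)\Bigr].
\end{gathered}
\label{T}
\end{equation}
At $q=0$ we have $T=e_0+te_1$. Let $b_j\in\CC^4$ be the vector with components
\begin{equation}
b_{j,\varepsilon}=\sum_{(m,n)\equiv\varepsilon\ (\mathrm{mod}\,2)}m^{2j}\,q^{\lfloor n^2/4\rfloor}\,e^{\pi i\tau m^2/(2N)}\cos\frac{\pi mn}{N},\qquad\varepsilon\in\{0,1\}^2,
\label{b}
\end{equation}
and let $\Delta(\tau,q)=\det(b_0,b_1,b_2,b_3)$.

\begin{theorem}\label{T:SK}
The elliptic solutions of \eqref{SK} with period lattice $\Lambda$ are as follows.

(a) Those of degree one are $\wp(z-a)+h$. Those of degree two are $\wp(z-a)+\wp(z-b)$, where $a-b$ is not a point of order two. There are none of degree three.

(b) Those of degree $N\ge4$ are the functions
\begin{equation}
y=h-\frac{d^2}{dz^2}\ln T(z-z_0),\qquad \Delta(\tau,q)=0,
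\label{sol}
\end{equation}
with arbitrary $z_0$ and $t\neq0$, together with the functions given by the same formula with $q=0$ in the other bases of $\Lambda$. The constants $h,C_0,C_1$ are uniquely determined by \eqref{cs} and by the linear system
\begin{equation}
\sum_{j=0}^3(-4\pi^2)^jc_jb_j=0,\qquad c_3=1 .
\label{lin}
\end{equation}

(c) For each $N\ge4$ these solutions form at least one and at most $\nu(N)$ families with parameters $t,z_0$. There are exactly $\nu(N)$ families for all but finitely many values of the invariant $j(\tau)$.
\end{theorem}

For $N=4,\dots,10$ we get $\nu(N)=1,4,6,16,20,36,42$.

The statement on degree one follows by substitution. The statement on degree two follows from \eqref{Chazy} and Lemma \ref{L:bil}(b). In the rest of this section $N\ge3$. We first construct the solutions, then show that there are no others, and finally count them.

\subsection{Construction of the families}

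Let $q=e^{2\pi is/N}$ and $t=q^{1/2}e^{2\pi iw}$, where $\operatorname{Im}s>0$. Then $T$ is the Riemann theta function $\theta(z,w)$ with the matrix
\begin{equation}
\Omega=\frac1N\begin{pmatrix}\tau&1\\1&s\end{pmatrix}.
\label{Omega}
\end{equation}
Its period lattice is generated by $\Lambda\times(\ZZ+s\ZZ)$ and the vectors $(\tau,1)/N$, $(1,s)/N$. Let $\mathcal F_s$ be the set of zero divisors on $E$ of the functions $T(z-z_0)$.

Take two matrices in $SL_2(\ZZ)$,
\[
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}\equiv\begin{pmatrix}d&c\\b&a\end{pmatrix}\pmod N .
\]
The map $(z,w)\mapsto(z/(c\tau+d),\,w/(c's+d'))$ takes the lattice for $(\tau,s)$ onto the lattice for $(\gamma\tau,\gamma's)$. It preserves the polarization $N(|z|^2/\operatorname{Im}\tau+|w|^2/\operatorname{Im}s)$. Hence it identifies the theta divisors up to a translation, and so it identifies the two families.

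Taking $\gamma=1$, we see that $\mathcal F_s$ depends only on the class of $s$ in the modular curve $X(N)$ of the group $\Gamma(N)$. To the cusp $s=-a/b$ we assign the family with $q=0$ in the basis $c\tau+d,\ a\tau+b$.

This family depends only on the cusp, that is, on $\pm(a,b)$ modulo $N$. It suffices to check this for $\gamma=1$. The family consists of the translates of the fibres of $e_1/e_0$ over $\CC\setminus\{0\}$. This function has periods $\Lambda$, is multiplied by $e^{-2\pi i/N}$ under the shift by $\tau/N$, and has one simple pole modulo $\Lambda+\ZZ\tau/N$. These properties determine it up to a factor and a translation. Replacing $\tau/N$ by $-\tau/N$ replaces it by its reciprocal.

\begin{lemma}\label{L:fam}
(a) No divisor in $\mathcal F_s$ is invariant under a nonzero translation of $E$.

(b) Distinct points of $X(N)$ other than cusps give distinct families.

(c) Each family contains a divisor with $N$ distinct points and a divisor with a multiple point.
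\end{lemma}

\begin{proof}
The functions $e_0,\dots,e_{N-1}$ form a basis of the space $\mathcal V$ of theta functions of order $N$ on $E$. Only translations by $N$--torsion points preserve the divisor class of the linear system $\mathbb P(\mathcal V)$.

Let $q\ne0$. The coefficients of $T$ in this basis form the standard basis of theta functions of order $N$ in $w$ on $E_s=\CC/(\ZZ+s\ZZ)$. Since $N\ge3$, the map $w\mapsto T$ embeds $E_s$ in $\mathbb P(\mathcal V)$. The shifts of $z$ by $\tau/N$ and $1/N$ act on the image as the shifts of $w$ by $-1/N$ and $-s/N$. This action is free, which proves (a). The image equals $\mathcal F_s\cap\mathbb P(\mathcal V)$. So $\mathcal F_s$ determines $E_s$ together with the points $1/N$, $s/N$, which proves (b).

The theta divisor $\Theta$ is reduced and contains no line $w=\mathrm{const}$. Thus a generic such line meets it in distinct points. The restriction of $\theta_z$ to $\Theta$ is a section of a line bundle of degree $\Theta^2=2$, so it has a zero. This proves (c).

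Let $q=0$. The shift by $(a\tau+b)/N$ takes the divisor of $e_0+te_1$ to that of $e_b+te^{-2\pi ia/N}e_{b+1}$. This proves (a). The map $e_1/e_0:E\to\mathbb P^1$ has a finite nonempty set of critical values, and $0,\infty$ are not among them. This proves (c).
\end{proof}

\begin{lemma}\label{L:exist}
The vectors $b_0,b_1,b_2$ are linearly independent. If $\Delta(\tau,q)=0$, then \eqref{sol}, \eqref{lin} define solutions of \eqref{SK} of degree $N$ with period lattice $\Lambda$. Conversely, $\Delta(\tau,q)=0$ if \eqref{bil} holds for all $t$ with the same $c_j$, or if $q=0$ and \eqref{bil} holds for one $t\ne0$.
\end{lemma}

\begin{proof}
We multiply two series \eqref{T} and pass to the sums and differences of the indices. With $E_{mn}=\exp[\pi i(\tau m^2+2mn)/(2N)]$ we get
\begin{equation}
\begin{gathered}
T(z+\xi)T(z-\xi)=\sum_\varepsilon G_\varepsilon(z,t)\sum_{(m,n)\equiv\varepsilon}q^{\lfloor n^2/4\rfloor}E_{mn}e^{2\pi im\xi},\\
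G_\varepsilon=\sum_{(m,n)\equiv\varepsilon}q^{\lfloor(n-1)^2/4\rfloor}t^nE_{mn}e^{2\pi imz}.
\end{gathered}
\label{add}
\end{equation}
Therefore $T^2f_j=(-4\pi^2)^j\sum_\varepsilon b_{j,\varepsilon}G_\varepsilon$. By Lemma \ref{L:fam}(a), the function $-(\ln T)''$ has period lattice $\Lambda$ and degree $N$. The first two statements now follow from Lemma \ref{L:bil}.

The four functions $G_\varepsilon(z,t)$ are linearly independent, since they contain different monomials. For $q=0$ they remain independent at fixed $t\ne0$. Indeed, a relation would give $\alpha(1+t^2\eta^2)+\beta t\eta=0$ with $(\alpha,\beta)\ne(0,0)$, for $\eta=e^{\pi im/N}$ and all $m$ of one parity. This is impossible, because $\eta$ takes $N\ge3$ values. So in both cases \eqref{bil} implies \eqref{lin}.
\end{proof}

\subsection{Completeness}

Let $y$ be a solution of \eqref{SK} of degree $N\ge3$ with period lattice $\Lambda$. We show that it has the form described in Theorem \ref{T:SK}(b).

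\begin{lemma}\label{L:ab}
Let $\theta$ be the theta function of a principally polarized abelian surface $\CC^2/L$, and let $U\in\CC^2$ satisfy $\Lambda U\subset L$. Suppose that the function $\mathrm{const}-\partial_U^2\ln\theta$ satisfies \eqref{SK}, with fixed $C_0,C_1$, on generic lines $zU+D$. Suppose also that it equals $y$ on one such line on which $\theta\not\equiv0$. Then $y$ has the form \eqref{sol} with $q\ne0$.
\end{lemma}

\begin{proof}
We use the classical Weierstrass--Picard reduction. If $\omega U\in L$, then $\omega$ is a period of $y$. So $E$ is embedded in the surface, and the vectors $e=U$, $f=\tau U$ span a primitive sublattice of $L$. Since $\theta$ has $N$ zeros on $E$, the unimodular alternating form on $L$ satisfies $\langle e,f\rangle=N$.

Choose $\beta\in L$ with $\langle e,\beta\rangle=1$ and $\langle f,\beta\rangle=0$. The vector $N\beta-f$ is orthogonal to $e$ and $\beta$. Write it as $n\alpha$, where $\alpha,\alpha^*$ is a symplectic basis of their orthogonal complement. Since $f$ is primitive, $\gcd(n,N)=1$. Put
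\[
\alpha_1=e,\quad\beta_1=\beta+N\alpha^*-ne,\quad
\alpha_2=N\beta_1-f=n\alpha+N^2\alpha^*-nNe .
\]
Then $\langle\alpha_1,\beta_1\rangle=1$, and $\alpha_2$ is primitive and orthogonal to $\alpha_1,\beta_1$. We complete these vectors to a symplectic basis. In the coordinates where $\alpha_1=(1,0)$ and $\alpha_2=(0,1)$ we have $\beta_1=(\tau,1)/N$. So the period matrix has the form \eqref{Omega}. Equation \eqref{bil} holds for generic $t$, hence for all $t$, and Lemma \ref{L:exist} applies.
\end{proof}

\emph{The case $H=0$.} Here $y=P+Q$ as in \eqref{Chazy}. Since $N\ge3$, the functions $P,Q$ are distinct and nonconstant. A shift by $\omega\in\Lambda$ preserves $P+Q$ and $(P-Q)^2$, so it fixes or interchanges $P$ and $Q$. Thus $P,Q$ are elliptic, with lattices $\Lambda_1,\Lambda_2$. If $\omega$ interchanged them, then $2\omega\in\Lambda_1$, and $y=P(z)+P(z+\omega)$ would have degree one. So $\Lambda\subset\Lambda_1\cap\Lambda_2$. Lemma \ref{L:ab} applies to $\CC/\Lambda_1\times\CC/\Lambda_2$ with $U=(1,1)$.

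\emph{The case $H\ne0$.} By \eqref{upm} there are local functions $p,r$ with $p''=u_+p'$, $r''=u_-r'$ and $p'r'=\rho$. The functions $1,p,r$ span the kernel of $d^3-6yd$, where $d=d/dz$. This operator takes both $y$ and $pr$ to $3\rho'$. After adding constants to $p$ and $r$ we therefore have
\begin{equation}
y=pr+h_0,\qquad p'''=6yp',\qquad r'''=6yr'
\label{pr}
\end{equation}
with a constant $h_0$. This is a stationary flow of the Ablowitz--Kaup--Newell--Segur hierarchy, and we use its standard Lax representation (see, e.g., \cite{GH}). Put $a=-2pr-6h_0$ and
\begin{gather*}
A=k^3+ak+2(pr'-p'r),\\
B=pk^2+p'k+p''+ap,\qquad\tilde B=rk^2-r'k+r''+ar .
\end{gather*}
System \eqref{pr} is equivalent to
\begin{equation}
A'=2(p\tilde B-rB),\qquad B'=kB-pA,\qquad\tilde B'=rA-k\tilde B .
\label{Lax}
\end{equation}
So $\Phi(k)=A^2+4B\tilde B$ does not depend on $z$. Using \eqref{sys} and $V=2p''r''$ we find
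\begin{equation}
\Phi(k)=(k^2-4h_0)^3-4g(k^2-4h_0)-4\kappa k+\tfrac23C_1 .
\label{Phi}
\end{equation}
Conversely, take any solution of \eqref{pr} with this $\Phi$. The coefficients of $k^2$ and $k^0$ give the two equations \eqref{sys} with $\rho=p'r'$.

The products $p'r$ and $pr'$ are determined by the linear equations
\[
p'r+pr'=y',\qquad u_+p'r+u_-pr'=y''-2\rho .
\]
Hence they are elliptic with periods $\Lambda$, and so are the coefficients of $A$ and $B/p$.

Let $k_1,k_2$ be the roots of $B$, and let $\mu_j=A(k_j)$. The points $P_j=(k_j,\mu_j)$ lie on the curve $\mu^2=\Phi(k)$. Suppose that a root is constant. By \eqref{Lax}, $A$ and $\tilde B$ vanish at it too. The equalities $A=0$ and $rB+p\tilde B=0$ then show that $y''-2\rho-4y^2$ is linear in $y$. So $y''-6y^2$ is linear in $y$ and $N=1$, which is excluded. If $k_1\equiv k_2$, then \eqref{Lax} gives $\mu_1=0$, so $k_1$ is constant again.

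Thus the roots are distinct and nonconstant. From \eqref{Lax} we get $k_1'=\mu_1/(k_1-k_2)$ and $k_2'=\mu_2/(k_2-k_1)$. Consequently
\begin{equation}
\sum_j\frac{dk_j}{\mu_j}=0,\qquad\sum_j\frac{k_j\,dk_j}{\mu_j}=dz,
\label{Abel}
\end{equation}
\begin{equation}
y=-2h_0+\frac d{dz}\sum_j\int^{P_j}\eta,\qquad\eta=\frac{k^3-\mu}{2\mu}\,dk .
\label{eta}
\end{equation}
Let $z$ run along a generic path from $z_*$ to $z_*+\omega$, where $\omega\in\Lambda$. The pair $P_1,P_2$ returns to itself. It traces a closed cycle $\Gamma_\omega$ in the part $\mu\ne0$ of the affine curve, and
\begin{equation}
\oint_{\Gamma_\omega}\frac{dk}\mu=0,\qquad\oint_{\Gamma_\omega}\frac{k\,dk}\mu=\omega .
\label{cycle}
\end{equation}
Let $\infty_\pm$ be the points where $\mu\sim\pm k^3$. The differential $\eta$ is regular at $\infty_+$. At $\infty_-$, in the parameter $\xi=1/k$, we have
\begin{equation}
dk/\mu=O(\xi)\,d\xi,\qquad k\,dk/\mu\sim d\xi,\qquad\eta\sim d\xi/\xi^2 .
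\label{inf}
\end{equation}

\emph{Suppose that $\Phi$ has simple roots.} By \eqref{Abel}, the Abel image of $P_1+P_2$ moves on the Jacobian along a line with velocity $U=(0,1)$. By \eqref{cycle}, $\Lambda U$ consists of periods. Let $\theta$ be the translate of the Riemann theta function that vanishes on the images of the divisors $P+\infty_-$. It does not vanish identically on our line.

The only pole of $\eta$ is $\infty_-$. By \eqref{inf}, the poles of the two terms in
\[
\sum_j\int^{P_j}\eta+\partial_U\ln\theta
\]
cancel at a generic point of the theta divisor. The differential of this expression is single--valued on the Jacobian and is holomorphic outside a finite set. Hence it has constant coefficients, and \eqref{eta} becomes $y=\mathrm{const}-\partial_U^2\ln\theta$.

Now start from a generic pair $P_1,P_2$. Put $B=(k-k_1)(k-k_2)$, let $A=k^3+ak+a_0$ pass through $P_1,P_2$, and put $\tilde B=(\Phi-A^2)/(4B)$. The coefficients of $B,\tilde B$ define initial values of $p,p',p'',r,r',r''$. The coefficients of $k^4$ and $k^3$ in $\Phi$ force $a=-2pr-6h_0$ and $a_0=2(pr'-p'r)$. So a generic parallel line also carries a solution with the same $C_0,C_1$, and Lemma \ref{L:ab} applies.

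\emph{Suppose that $\Phi=(k-k_0)^2\tilde\Phi$.} Put $\tilde\mu=\mu/(k-k_0)$ and $d\xi=dk/\tilde\mu$. By \eqref{cycle}, every $\omega\in\Lambda$ is a period of $d\xi$ on the curve $\tilde\mu^2=\tilde\Phi(k)$. If the quartic $\tilde\Phi$ had a multiple root, the components of this curve would be rational, and the nonzero residues of $d\xi$ would be equal up to sign. Its periods would then have rank at most one. So the curve is a torus $\CC/\tilde\Lambda$ with $\Lambda\subset\tilde\Lambda$.

We place the origin $\xi=0$ at $\infty_-$ and use the Weierstrass functions of $\tilde\Lambda$. After a shift of $z$, equations \eqref{Abel} give $\xi_1+\xi_2=z$. The differential $\eta-k_0^3\,dk/(2\mu)$ has its only pole at $\xi=0$, so it equals $(\wp(\xi)+\mathrm{const})\,d\xi$. Therefore
\begin{equation}
y=\mathrm{const}-\frac d{dz}\bigl[\zeta(\xi_1)+\zeta(\xi_2)\bigr].
\label{yzeta}
\end{equation}

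If $\tilde\Phi(k_0)=0$, then $dk/\mu=(c\,\wp(\xi-\alpha)+c')\,d\xi$ with $c\ne0$. By the Legendre relation its periods cannot vanish on all of $\Lambda$, contrary to \eqref{cycle}. So $dk/\mu$ has two simple poles $\alpha,\beta$, and it vanishes at $\xi=0$. It is thus a multiple of $d\ln W$, where
\[
W(\xi)=e^{\lambda\xi}\,\frac{\sigma(\xi-\beta)}{\sigma(\xi-\alpha)},\qquad\lambda=\zeta(\beta)-\zeta(\alpha).
\]
By \eqref{Abel}, $W(\xi_1)W(\xi_2)$ is a nonzero constant $1/t_0$.

The products $\sigma(\xi-a)\sigma(\xi-z+a)$ with fixed $z$ span a two--dimensional space. Comparing the values at $\xi=\alpha$ and $\xi=\beta$, we find that $\sigma(\xi-\xi_1)\sigma(\xi-\xi_2)$ is proportional, as a function of $\xi$, to
\[
G(\xi,z)=\sigma(\xi-\alpha)\sigma(\xi-z+\alpha)-t_0e^{\lambda z}\sigma(\xi-\beta)\sigma(\xi-z+\beta).
\]
At $\xi=0$ we have $G_\xi/G=-\zeta(\xi_1)-\zeta(\xi_2)$ and $G_\xi+G_z=-\zeta(\alpha)G$. So \eqref{yzeta} becomes
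\[
y=\mathrm{const}-\frac{d^2}{dz^2}\ln\bigl[\sigma(z-\alpha)(1+t_1W(z))\bigr],\qquad t_1\ne0 .
\]

Shifts by $\tilde\Lambda$ multiply $W$ by a character. It is trivial on $\Lambda$ by \eqref{cycle}, and its kernel consists of periods of $y$. So its kernel is $\Lambda$. The group $\tilde\Lambda/\Lambda$ is therefore cyclic, and counting zeros shows that its order is $N$. Choose a basis of $\Lambda$ in which $\tau/N$ is the generator with multiplier $e^{-2\pi i/N}$. Then $W$ is a multiple of a translate of $e_1/e_0$. Hence $y$ is given by $T=e_0+te_1$, and $\Delta(\tau,0)=0$ by Lemma \ref{L:exist}.

This proves Theorem \ref{T:SK}(b), and also the same statement for $N=3$.

\subsection{The number of families}

Put $\hat\Delta(\tau,s)=q^{1/2}\Delta(\tau,q)$. Up to a constant factor, this is the determinant of the $z$--derivatives of orders $0,2,4,6$ at the origin of the four theta functions of second order
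\[
\sum_{l\equiv\varepsilon\ (\mathrm{mod}\,2)}\exp\bigl[\tfrac12\pi i\,l\cdot\Omega l+2\pi i\,l\cdot(z,w)\bigr].
\]
We use their classical transformation law \cite{BL}. An element of $Sp_4(\ZZ)$ with lower blocks $C,D$ multiplies this vector by a constant unitary matrix, by $\det(C\Omega+D)^{1/2}$, and by the exponential of a quadratic form. The last factor acts on the derivatives by a unipotent triangular matrix and does not change the determinant. For the pairs $\gamma,\gamma'$ above we obtain
\begin{equation}
|\hat\Delta(\gamma\tau,\gamma's)|=|c\tau+d|^{14}\,|c's+d'|^2\,|\hat\Delta(\tau,s)| .
\label{mod}
\end{equation}

Fix $\tau$. By \eqref{mod}, the zeros of $\Delta$ define \emph{roots} on $X(N)$. At the cusp $-a/b$ we use the function $\Delta(\gamma\tau,q)$, where $q$ is the local parameter. We have shown that the solutions of degree $N$ are given exactly by the families $\mathcal F_s$ for which $s$ is a root.

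\begin{lemma}\label{L:count}
For every $\tau$ the number of roots, counted with multiplicity, is $\nu(N)$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta(\tau,q)=0$ for all $q$. Then each $s\in X(N)$ gives a family of solutions. The constants $C_0,C_1$ and the additive constant in \eqref{form} are functions on $X(N)$. They are holomorphic everywhere, including the cusps, because $b_0,b_1,b_2$ are independent. So they are constant, and \eqref{lin} holds with $c_j$ independent of $q$.

Expanding in $q$, we see that \eqref{lin} holds separately for the terms of \eqref{b} with each value of $|n|$. By the computation \eqref{add}, the bilinear operator in \eqref{bil} then annihilates every pair $e_{n_1},e_{n_2}$. So every nonzero $T\in\mathcal V$ gives a solution. But $\mathcal V$ contains a function with a zero of order $N\ge3$, which contradicts \eqref{Fuchs}.

Hence $\hat\Delta(\tau,\cdot)$ is a nonzero modular form of weight $2$ for $\Gamma(N)$ with a unitary multiplier. Put $J=N^2\prod_{p\mid N}(1-p^{-2})$. The image of $\Gamma(N)$ in $PSL_2(\ZZ)$ has index $NJ/2$, and there are $J/2$ cusps. By the valence formula \cite{Rankin}, the total order of vanishing is $NJ/12$. The factor $q^{1/2}$ contributes $1/2$ at each cusp. This leaves $NJ/12-J/4=\nu(N)$.
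\end{proof}

Since $\nu(3)=0$, there are no solutions of degree three. For $N\ge4$ the number of families lies between $1$ and $\nu(N)$. It remains to show that the roots are generically simple. The next lemma corresponds to the transversality of Teichm\"uller curves to a foliation of a Hilbert modular surface (see \cite{Moller}). We derive it from the differential equation.

\begin{lemma}\label{L:simple}
If $N\ge4$ and $\Delta(\tau,q)=0$, then $\partial_\tau\Delta(\tau,q)\ne0$.
\end{lemma}

\begin{proof}
We have $\partial_\tau b_j=\frac{\pi i}{2N}b_{j+1}$, so $\partial_\tau\Delta=\frac{\pi i}{2N}\det(b_0,b_1,b_2,b_4)$. Suppose that this vanishes. Then $f_4$ lies in the span of $1,f_1,f_2$. By Lemma \ref{L:bil}(c), every solution in the family satisfies a relation with constant coefficients
\begin{equation}
Z=\alpha_0+\alpha_1y+\alpha_2(\rho-y^2).
\label{rel}
\end{equation}

Take a solution with $N$ distinct poles. If $y_3=0$ at a pole, then $y$ is even about this pole by \eqref{Fuchs}. If this happened at all poles, their differences would lie in $\frac12\Lambda$. Then $N=4$ and the poles would form a coset of $\frac12\Lambda$, contrary to Lemma \ref{L:fam}(a). So there is a pole, say $z=0$, with $y_3\ne0$. Near it
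\begin{gather*}
y=z^{-2}+y_2+y_3z+O(z^2),\qquad\sqrt\rho=z^{-2}-y_2-y_3z+O(z^2),\\
\rho-y^2=-4y_2z^{-2}-4y_3z^{-1}+O(1).
\end{gather*}
By \eqref{Zid}, $(Z/\sqrt\rho)'=O(z^3)$. Hence $Z=c\sqrt\rho+O(z^2)$ for a constant $c$.

The coefficient of $z^{-1}$ in \eqref{rel} gives $\alpha_2=0$. The coefficients of $z^{-2}$ and $z$ give $\alpha_1=c=-c$, and then $\alpha_0=0$. So $Z\equiv0$. Now \eqref{Zid} gives $H=0$, and \eqref{Chazy} gives $g_3=\tilde g_3$. Thus $N\le2$, a contradiction.
\end{proof}

Split the sums \eqref{b} according to the residues of $m,n$ modulo $2N$. The series $\sum_{m\equiv a\,(2N)}e^{\pi i\tau m^2/(2N)}$ are modular forms of weight $1/2$ for $\Gamma(4N)$. So $\hat\Delta$ is a finite linear combination of Wronskians of four such forms in $\tau$, multiplied by products of four such forms in $s$. Hence its zero set is an algebraic curve in the product of two modular curves.

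Away from the cusps this curve is reduced by Lemma \ref{L:simple}. It has no component $\tau=\mathrm{const}$ by Lemma \ref{L:count}. So multiple roots other than cusps occur for only finitely many $j(\tau)$.

Finally, $\Delta(\tau,0)$ is proportional to the Wronskian of the four series
\[
\sum e^{\pi i\tau m^2/(2N)},\qquad\sum e^{\pi i\tau m^2/(2N)}\cos\frac{\pi m}N,
\]
taken over even $m$ and over odd $m$. They are linearly independent, because $\cos(\pi m/N)$ is not constant on either parity class. So $\Delta(\tau,0)$ is a nonzero modular form, and cusps are roots for only finitely many $j(\tau)$. Together with Lemmas \ref{L:fam}(b) and \ref{L:count}, this completes the proof of Theorem \ref{T:SK}.

\section{Traveling waves of the Kaup--Kupershmidt equation\label{S:KK}}

We pass from \eqref{SK} to \eqref{KK} by the Miura transformations of Fordy and Gibbons \cite{FG},
\begin{equation}
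y=\tfrac16(u'+u^2),\qquad Y=\tfrac13(u^2-2u')=2y-u' .
\label{Miura}
\end{equation}
The main point is to control the period lattice.

\begin{theorem}\label{T:KK}
The elliptic solutions of \eqref{KK} with period lattice $\Lambda$ are
\[
Y=\wp(z-a),\qquad Y=\wp(z-a)+\wp(z-b)-\wp(a-b)\quad(a-b\notin\tfrac12\Lambda),
\]
and
\begin{equation}
Y=2y-\Bigl(\frac{\rho'+\kappa}{2\rho}\Bigr)',\qquad\kappa^2=H,
\label{BT}
\end{equation}
where $y$ is a solution of \eqref{SK} of degree $N\ge4$ with period lattice $\Lambda$. The solution \eqref{BT} has degree $2N$.

If one root $\kappa$ is chosen for each value of $H$, then \eqref{BT} is a bijection between these two sets of solutions, and $\kappa$ is constant on each family. So the count in Theorem \ref{T:SK}(c) also holds for the solutions of \eqref{KK} of degree $2N$.
\end{theorem}

\begin{proof}
By \eqref{Fuchs}, the Laurent series of $Y$ have no constant term. This fixes the additive constant in degrees one and two. The resulting functions are the solutions given in \cite{DK,KS2}.

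Put $R=Y''-6Y^2+\frac23C_0$. The derivatives of \eqref{SK} and \eqref{KK} are
\[
(d^3-24yd-12y')\rho=0,\qquad(d^3-3Yd-\tfrac32Y')R=0 .
\]
Under \eqref{Miura} these operators factor as $(d+2u)\,d\,(d-2u)$ and $(d-u)\,d\,(d+u)$. Moreover,
\begin{equation}
\begin{split}
18(\rho'-2u\rho)&=-\tfrac32(R'+uR)\\
&=u''''+5u'u''-5u^2u''-5uu'^2+u^5-C_0u .
\end{split}
\label{M}
\end{equation}
If \eqref{M} equals a constant $-18\kappa$, then both $y$ and $Y$ are solutions, and
\begin{equation}
2\rho u=\rho'+\kappa,\qquad Ru=12\kappa-R' .
\label{uu}
\end{equation}

A solution $y$ with $\rho\not\equiv0$ arises in this way, by \eqref{upm}, with either root of $\kappa^2=H$. A solution $Y$ with $R\not\equiv0$ arises from the second formula \eqref{uu}, with either root of
\[
144\kappa^2=R'^2-2RR''+3YR^2 .
\]
The right--hand side here is a first integral of \eqref{KK}. When $\rho\not\equiv0$ and $R\not\equiv0$, each of $y,u,Y$ is a rational function of any other and its derivatives. So for fixed $\kappa$ they determine each other and have the same periods. The poles of $u$ are simple and their residues sum to zero. Hence the degree of $Y=2y-u'$ is twice that of $y$.

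It remains to examine the exceptions. Note that an elliptic $u$ does not satisfy a Riccati equation with constant coefficients, so neither $y$ nor $Y$ is constant. We omit shifts of $z$.

Let $\rho\equiv0$. Then $y=2\wp$ and $u=\wp''/\wp'+I'/I$, where $I'=c/\wp'^2$. If $c\ne0$, this formula shows that $I$ is elliptic. Its additive periods then vanish on a sublattice of finite index, and so on the whole lattice of $\wp$. But $I$ has only three simple poles, while $I-I(0)$ has a zero of order seven. So $c=0$ and $Y=4\wp-(\ln\wp')''=4\wp(2z)$, which has degree one.

Let $R\equiv0$. Then $Y=4\wp(2z)$ for a suitable lattice. The function $\chi=\exp(-\frac12\int u\,dz)$ satisfies $\chi''=\frac34Y\chi$. By the previous paragraph one solution is $\wp'^{-1/2}$, so $\chi=(c\wp+c')\wp'^{-1/2}$. This is the classical solution of Halphen. Then $y=2\wp-(\ln(c\wp+c'))''$ has degree at most two.

Let $y=\wp(z-a)+\wp(z-b)$ with $a\ne b$. By \eqref{Chazy}, $u=(\ln(P-Q))'$. The poles of $Y$ are then the four zeros of $P-Q$. They form a coset of $\frac12\Lambda$, so $Y$ has degree one.

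Thus the solutions $Y$ of degree greater than two correspond exactly to the solutions $y$ of degree greater than two, with the same lattice.

Finally, on a family \eqref{sol} the integral $H$ is a holomorphic function of $t\ne0$. For $q\ne0$ it is invariant under $t\mapsto q^Nt$, and for $q=0$ it extends to $t=0,\infty$. So it is constant.
\end{proof}

We can now say which orders occur.

\begin{theorem}\label{T:orders}
Let $\Lambda$ be any lattice and let $m\ge1$. Equation \eqref{SK} has an elliptic solution of order $2m$ with period lattice $\Lambda$, for suitable constants. Equation \eqref{KK} has such a solution if and only if $m\ne4$ and $m\ne6$.
\end{theorem}

\begin{proof}
For \eqref{SK} and $m\ne3$ this follows from Theorem \ref{T:SK} and Lemma \ref{L:fam}(c). For $m=3$ take a solution of degree $4$ whose divisor has a multiple point. It cannot have the form $2\wp(z-a)+2\wp(z-b)+h$. Indeed, $y_3=0$ would give $\wp'(a-b)=0$, and $a-b$ would be a period. So it has exactly three poles.

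For \eqref{KK}, a pole of $u$ with residue $k$ gives the coefficients $y_0=k(k-1)/6$ and $Y_0=k(k+2)/3$. By \eqref{Fuchs}, the only possibilities are
\[
(k,y_0,Y_0)=(1,0,1),\ (-2,1,0),\ (-3,2,1),\ (4,2,8).
\]
So \eqref{BT} has $2N-7l$ poles, where $l$ is the number of poles of $u$ with residue $4$.

At a pole with $y_0=2$ we have $\rho=-2y_5z+O(z^2)$. If $k=4$, then \eqref{uu} gives $\kappa=-14y_5$. The integral $K$ is homogeneous of weight $12$, so it is linear in $y_{12}$ with a numerical coefficient. Substituting $y=2z^{-2}+y_{12}z^{10}$ into \eqref{HK}, we find that this coefficient is $14976+39936+26624\ne0$. So the whole Laurent series of $y$ is the same at all poles with $k=4$. Two such poles differ by a period, and $l\le1$.

A divisor with distinct points gives $l=0$. At a double point the sum of the residues of $u_+$ and $u_-$ is the order of vanishing of $\rho$, which is positive. So one of them equals $4$, and $l=1$ occurs. The possible numbers of poles are therefore $1$, $2$, $2N$ and $2N-7$ with $N\ge4$. These are all positive integers except $4$ and $6$.
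\end{proof}

The solutions of low order in \cite{KS2} agree with \eqref{nu}. The solution $Y=8\wp$ has $N=4$, and $\nu(4)=1$. The sixth--order solution $Y=8\wp(z)+\wp(z-a)+\wp(z+a)-2\wp(a)$ has $N=5$. The relations given for it in \cite{KS2} reduce to the quartic equation
\[
400\wp(a)^4-88g_2\wp(a)^2-64g_3\wp(a)+g_2^2=0,
\]
and $\nu(5)=4$.

\section{Periodic waves with many crests\label{S:real}}

For applications one needs solutions that are real and have no poles on the real axis.

\begin{theorem}\label{T:real}
For every $n\ge3$, each of equations \eqref{SKpde}, \eqref{KKpde} has real smooth elliptic traveling waves with exactly $n$ crests per least period.
\end{theorem}

\begin{proof}
We use a small parameter $\delta>0$ and positive numbers $\lambda,t_1,t_2$. Put
\begin{gather*}
T=\sum_{j,l\in\ZZ}p_1^{j^2}p_2^{l^2}\lambda^{jl}t_1^jt_2^le^{i(nj+l)z},\\
p_1=\delta^n,\qquad p_2=\delta^{n+1}\lambda^{(1-n-n^2)/(2n)} .
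\end{gather*}
With $L=2\ln p_2+(n+1)\ln\lambda$ we have $2(n+1)\ln p_1+\ln\lambda=nL$. The shift $(j,l)\mapsto(j+n+1,l+1)$ then shows that $y=h-(\ln T)''$ has the period $iL$. It also has the period $2\pi$, so it is elliptic.

Let $\Pi(k)=k^6-c_2k^4+c_1k^2-c_0$. As in \eqref{add}, equation \eqref{bil} holds for all $t_1,t_2$ if
\[
\sum_{(j,l)\equiv\varepsilon\ (\mathrm{mod}\,2)}\Pi(nj+l)\,p_1^{\lfloor j^2/2\rfloor}p_2^{\lfloor l^2/2\rfloor}\lambda^{jl/2}=0,\qquad\varepsilon\in\{0,1\}^2 .
\]
At $\delta=0$ these equations read $\Pi(0)=\Pi(1)=\Pi(n)=0$ and $\lambda\Pi(n+1)+\Pi(n-1)=0$. Their solution is
\[
\Pi=k^2(k^2-1)(k^2-n^2),\qquad\lambda=-\Pi(n-1)/\Pi(n+1)>0 .
\]
The Jacobian with respect to $c_0,c_1,c_2,\lambda$ is block triangular with a Vandermonde block, and it is nonzero. By the implicit function theorem there is a real solution, analytic in $\delta$, which differs from this one by $O(\delta^{2n})$.

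For small $\delta$ the function $T$ has no real zeros. Uniformly with all derivatives,
\begin{equation}
y=h+\sum_\pm\bigl(n^2p_1t_1^{\pm1}e^{\pm inz}+p_2t_2^{\pm1}e^{\pm iz}\bigr)+O(\delta^{2n}).
\label{exp}
\end{equation}
For $t_1=t_2=1$ this solution is real. The $n$--th harmonic dominates, so there are exactly $n$ maxima and $n$ minima per period $2\pi$. The first harmonic is nonzero, so $2\pi$ is the least period. This proves the theorem for \eqref{SKpde}.

For \eqref{KKpde} we apply \eqref{BT}. As $\delta\to0$,
\[
h\to h_*=-\frac{n^2+1}{30},\qquad\rho\to\rho_*=\frac{144h_*^2-n^2}{36}\ne0,\qquad H\to24h_*\rho_*^2<0 .
\]
So $\kappa$ is imaginary, $u$ and $Y$ are smooth on the real axis, and $u\to i\beta$ with $\beta^2=(n^2+1)/5$. Linearizing \eqref{upm} and \eqref{Miura}, we see that $Y$ has an expansion of the form \eqref{exp} in which the harmonic $e^{ikz}$, $k=\pm1,\pm n$, is multiplied by
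\[
\chi_k=\frac{4(\beta-k)}{2\beta+k}.
\]
Since $1<\beta^2$ and $4\beta^2<n^2$, we have $\chi_1\chi_{-1}>0$ and $\chi_n\chi_{-n}>0$.

For real $z$ the functions $y$, $\rho$, $iu$ and $Y$ all satisfy $\overline{f(z)}=f(-z)$. So $Y$ is real if it is even. By uniqueness for \eqref{KK}, it is even if $Y'(0)=Y'''(0)=0$. The quantities
\begin{align*}
\frac{Y'(0)}{ip_1}&=n^3\bigl(\chi_nt_1-\chi_{-n}t_1^{-1}\bigr)+O(\delta),\\
\frac{Y'''(0)+n^2Y'(0)}{ip_2}&=(n^2-1)\bigl(\chi_1t_2-\chi_{-1}t_2^{-1}\bigr)+O(\delta)
\end{align*}
are real and analytic in $\delta,t_1,t_2$. At $\delta=0$ they have a nondegenerate common zero with $t_1,t_2>0$, and this zero persists for small $\delta$. The resulting $Y$ is real and elliptic. Its crests and its least period are found in the same way as for $y$.
\end{proof}

\section{Conclusion\label{S:conc}}

We have classified the elliptic traveling waves of the Sawada--Kotera and Kaup--Kupershmidt equations with no restriction on their order. Apart from the solutions of degree one and two, they are given by \eqref{sol} and \eqref{BT}. For a generic lattice the number of families is given by \eqref{nu}. For each $N$ the exceptional values of $j(\tau)$ are finite in number, but we have not determined them. All even orders occur, except orders $8$ and $12$ for the Kaup--Kupershmidt equation. Both models of a liquid with gas bubbles admit smooth elliptic waves with arbitrarily many crests per period.

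\end{document}
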